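\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Second Variation of Membranes]{A Short Proof of the Second Variation Formula for Membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Palmer and P\'ampano computed the second variation of the Helfrich energy at solutions of the reduced membrane equation, and factored its fourth order Jacobi operator, by differentiating a flux formula. We give a shorter, self-contained proof of their theorem. It rests on a pointwise identity, valid on every immersed surface, which links the Euler-Lagrange equation to the reduced membrane equation. The factorization is the derivative of this identity.\\

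\noindent K{\tiny EY} W{\tiny ORDS}.\, Helfrich Energy, Reduced Membrane Equation, Jacobi Operator.

\noindent MSC C{\tiny LASSIFICATION} (2020).\, 49Q10, 53A05.
\end{abstract}

\maketitle

\section{Introduction}

In Helfrich's model (\cite{H}), a lipid membrane is a surface $\Sigma$ in ${\bf R}^3$ whose bending energy is, up to a constant factor and a total curvature term,
$$\mathcal{H}[\Sigma]:=\int_\Sigma\left(H+c_o\right)^2d\Sigma\,.$$
Here $H$ is the mean curvature and $c_o\in{\bf R}$ is the spontaneous curvature. Equilibria solve the fourth order equation $\mathcal{L}[H+c_o]=0$, where $\mathcal{L}:=\Delta+2(H[H-c_o]-K)$ and $K$ is the Gaussian curvature. Palmer and P\'ampano (\cite{PP2}) found that this equation is implied by the second order \emph{reduced membrane equation}
\begin{equation}\label{RME}
	H+c_o=-\frac{\nu_3}{z}\,,
\end{equation}
in which $z$ is the height and $\nu_3$ is the vertical component of the unit normal.

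The second variation of $\mathcal{H}$ at a general equilibrium is known but lengthy (\cite{OH,GTT}). The main theorem of \cite{PP4} gives it a compact form when \eqref{RME} holds: the Jacobi operator is a product of two second order operators, one of which is the linearization $P$ of \eqref{RME}. This parallels Weiner's factorization for the Willmore energy at minimal surfaces of the three sphere (\cite{W}). The proof in \cite{PP4} writes the flux formula for vertical translations on an arbitrary subdomain, varies its boundary integral, converts the result back into a surface integral, localizes, and cancels a factor $\nu_3$. It also uses three separately established facts: that \eqref{RME} implies the Euler-Lagrange equation, a formula for the adjoint $P^*$, and a Green formula for the pair $P$, $P^*$.

In this paper we replace these steps by the identity
\begin{equation}\label{intro}
	z\,\mathcal{L}[H+c_o]=\mathcal{L}\left[z(H+c_o)+\nu_3\right],
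\end{equation}
which follows from the product rule for the Laplacian. It holds on \emph{every} surface, so it can be differentiated along any variation. At a solution of \eqref{RME} the argument of $\mathcal{L}$ on the right vanishes, so the operator $\mathcal{L}$ itself need not be varied, and the derivative is already in factored form. We obtain the whole of Theorem 3.1 of \cite{PP4}, including the boundary terms and the case of surfaces that meet the plane $\{z=0\}$. The only inputs are Green's identity and the classical first variations of the normal, the area element and the mean curvature.

The identity \eqref{intro} has close precedents. Section 3 of \cite{PP2} shows, using Noether currents, that its right hand side vanishes on equilibria. The formulas for $\Delta z$ and $\Delta\nu_3$ from which we derive it are those used in Proposition 4.1 of that paper. For $c_o=0$, it is one component of the known formula for the tension field of the conformal Gauss map (cf.\ \cite{B}). Our contribution is to prove it directly for arbitrary immersions and to linearize it in place of the flux formula. The later paper \cite{PP5} relates $\mathcal{H}$ to a renormalized hyperbolic area by completing a square, but quotes the second variation from \cite{PP4}.

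Section 2 contains the identity and Section 3 the theorem. In Section 4 we deduce the corresponding formula of \cite{PP4} for membranes with elastic boundary.

\section{Reduced Membrane Equation}

Let $X:\Sigma\longrightarrow{\bf R}^3$ be an immersion of a compact, connected, oriented surface, possibly with boundary, with unit normal $\nu$ and outward conormal $n$. We put $z:=X\cdot E_3$ and $\nu_3:=\nu\cdot E_3$, where $E_3=(0,0,1)$, and we normalize $H$ by $\Delta X=2H\nu$. As in \cite{PP4}, immersions and their variations are of class $\mathcal{C}^4$, and $\mathcal{C}_o^\infty(\Sigma)$ consists of the smooth functions that vanish on $\partial\Sigma$, with no condition on their normal derivatives. Variations $X_t$ depend smoothly on $t$, and $\delta$ denotes the derivative at $t=0$. We abbreviate
$$h:=H+c_o\,,\qquad w:=zh+\nu_3\,,\qquad L:=\Delta+4H^2-2K\,,$$
so that $\mathcal{L}=L-2Hh$. Equation \eqref{RME} is read as $w=0$, which makes sense also where $z=0$.

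For a variation field $\delta X=\phi\nu+Y$, with $Y$ tangent to the surface, we have the classical formulas
\begin{equation}\label{classical}
\begin{gathered}
	\delta\nu=-\nabla\phi+d\nu(Y)\,,\qquad \delta(d\Sigma)=\left(\nabla\cdot Y-2H\phi\right)d\Sigma\,,\\
	2\,\delta H=L[\phi]+2\nabla H\cdot Y\,.
\end{gathered}
\end{equation}
The translation field $E_3=\nu_3\nu+\nabla z$ leaves $H$ unchanged, which gives the last of the three relations
\begin{equation}\label{height}
	\lVert\nabla z\rVert^2=1-\nu_3^2\,,\qquad\Delta z=2H\nu_3\,,\qquad L[\nu_3]=-2\nabla z\cdot\nabla h\,.
\end{equation}
For $\mathcal{C}^2$ functions $g$ and $\phi$, with $\phi=0$ on $\partial\Sigma$, Green's identity reads
\begin{equation}\label{green}
	\int_\Sigma g\,\mathcal{L}[\phi]\,d\Sigma=\int_\Sigma\phi\,\mathcal{L}[g]\,d\Sigma+\oint_{\partial\Sigma}g\,\partial_n\phi\,ds\,.
\end{equation}

By \eqref{classical}, $\delta(h^2d\Sigma)=\left(h\,\mathcal{L}[\phi]+\nabla\cdot[h^2Y]\right)d\Sigma$. Hence, if $\delta X=0$ on $\partial\Sigma$,
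\begin{equation}\label{first}
	\delta\mathcal{H}[\Sigma]=\int_\Sigma\mathcal{L}[h]\,\phi\,d\Sigma+\oint_{\partial\Sigma}h\,\partial_n\phi\,ds\,.
\end{equation}
We call $X$ \emph{critical} for $\mathcal{H}$ if \eqref{first} vanishes for all such variations, that is, if $\mathcal{L}[h]=0$ on $\Sigma$ and $h=0$ on $\partial\Sigma$.

\begin{prop}\label{propkey} For every immersion and every $u\in\mathcal{C}^2(\Sigma)$,
\begin{equation}\label{product}
	L[zu]=z\,\mathcal{L}[u]+2\nabla z\cdot\nabla u+2Hwu\,.
\end{equation}
Moreover,
\begin{equation}\label{key}
	z\,\mathcal{L}[h]=\mathcal{L}[w]\,.
\end{equation}
\end{prop}
{\it Proof.\:} The product rule and \eqref{height} give $L[zu]=zL[u]+2\nabla z\cdot\nabla u+2H\nu_3u$, and substituting $L[u]=\mathcal{L}[u]+2Hhu$ yields \eqref{product}. Now take $u=h$ and add the last relation of \eqref{height}. The gradient terms cancel and leave $L[w]=z\,\mathcal{L}[h]+2Hhw$, which is \eqref{key}. {\bf q.e.d.}
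\\

Suppose that $w\equiv0$. Wherever $z=0$ we then have $\nu_3=0$ and so $\lVert\nabla z\rVert=1$. Thus $\{z\neq0\}$ is dense in $\Sigma$, and \eqref{key} shows that $\mathcal{L}[h]=0$.

On $\{z\neq0\}$, the linearization of \eqref{RME} is the operator $P[f]:=2\,\delta_{f\nu}(H+\nu_3/z)$ of \cite{PP3,PP4}. Since $H+\nu_3/z=w/z-c_o$ and $w\equiv 0$, the formulas \eqref{classical} give
\begin{equation}\label{P}
	zP[f]=2\,\delta_{f\nu}w=zL[f]-2\nabla z\cdot\nabla f+2h\nu_3f\,.
\end{equation}
We use \eqref{P} to define $zP[f]$ on all of $\Sigma$. Let $P^*$ be the formal adjoint of $P$ with respect to $d\Sigma$. The next two relations are also found in Section 2 of \cite{PP4}. Here they come from the product rule \eqref{product}.

\begin{prop}\label{propP} If \eqref{RME} holds, then on $\{z\neq0\}$
\begin{equation}\label{conj}
	\left(P+\frac{2}{z^2}\right)[f]=z\,\mathcal{L}[f/z]\,,\qquad\left(P^*+\frac{2}{z^2}\right)[f]=\frac{1}{z}\,\mathcal{L}[zf]\,.
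\end{equation}
\end{prop}
{\it Proof.\:} Put $f=zu$ in \eqref{P}, and use \eqref{product} and $zh=-\nu_3$. The terms in $\nabla u$ cancel, so
\begin{equation}\label{Pzu}
	zP[zu]=z^2\mathcal{L}[u]-2\left(\lVert\nabla z\rVert^2+\nu_3^2\right)u=z^2\mathcal{L}[u]-2u\,.
\end{equation}
This is the first relation. The second is its adjoint, because $\mathcal{L}$ is formally self-adjoint. {\bf q.e.d.}

\section{Second Variation Through a Pointwise Identity}

For $f\in\mathcal{C}_o^\infty(\Sigma)$, let $\delta^2_{f\nu}\mathcal{H}[\Sigma]$ be the second derivative of $\mathcal{H}$ at $t=0$ along any variation $X_t$ that fixes the boundary pointwise and has $\delta X=f\nu$. The Jacobi operator of $\mathcal{H}$ is
$$F[f]:=\delta_{f\nu}\left(\mathcal{L}[h]\right),$$
a fourth order operator defined on the whole surface.

\begin{theorem}[\cite{PP4}, Theorem 3.1]\label{main} Suppose that $X:\Sigma\longrightarrow{\bf R}^3$ is critical for $\mathcal{H}$ and satisfies \eqref{RME}. Then $F$ is formally self-adjoint, and on the dense set $\{z\neq0\}$
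\begin{equation}\label{F}
	F=\frac{1}{2}\left(P^*+\frac{2}{z^2}\right)\circ P\,.
\end{equation}
Every $f\in\mathcal{C}_o^\infty(\Sigma)$ satisfies
\begin{equation}\label{sv1}
	\delta^2_{f\nu}\mathcal{H}[\Sigma]=\int_\Sigma f\,F[f]\,d\Sigma+\frac{1}{2}\oint_{\partial\Sigma}L[f]\,\partial_nf\,ds\,.
\end{equation}
If, in addition, $X(\Sigma)$ lies in $\{z>0\}$ or in $\{z<0\}$, then
\begin{equation}\label{sv2}
	\delta^2_{f\nu}\mathcal{H}[\Sigma]=\frac{1}{2}\int_\Sigma P[f]\left(P+\frac{2}{z^2}\right)[f]\,d\Sigma+\oint_{\partial\Sigma}\frac{\partial_nz}{z}\left(\partial_nf\right)^2ds\,.
\end{equation}
\end{theorem}
{\it Proof.\:} The identity \eqref{key} holds for each $X_t$. Differentiate it at $t=0$. Since $\mathcal{L}[h]$ and $w$ vanish identically at $t=0$, the variations of $z$ and of the coefficients of $\mathcal{L}$ that act on them contribute nothing. By \eqref{P}, what remains is
\begin{equation}\label{zF}
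	z\,F[f]=\mathcal{L}[\delta_{f\nu}w]=\frac{1}{2}\,\mathcal{L}\left[zP[f]\right].
\end{equation}
By \eqref{conj}, this is \eqref{F}.

Next, apply \eqref{first} to each $X_t$, with $\phi=\nu_t\cdot\partial_tX_t$, and differentiate at $t=0$. The factors $\mathcal{L}[h]$ on $\Sigma$ and $h$ on $\partial\Sigma$ vanish at $t=0$, so only their variations $F[f]$ and $L[f]/2$ contribute. This gives \eqref{sv1}. For $f$ and $g$ supported in the interior, the same computation identifies $\int_\Sigma g\,F[f]\,d\Sigma$ with the mixed second derivative of $\mathcal{H}$ along $X+tf\nu+\tau g\nu$. It is therefore symmetric in $f$ and $g$.

Finally, let $z$ be nowhere zero. Use \eqref{zF}, then \eqref{green} with $\phi=f/z$ and $g=zP[f]$, and then \eqref{conj}:
\begin{align*}
	2\int_\Sigma f\,F[f]\,d\Sigma&=\int_\Sigma\frac{f}{z}\,\mathcal{L}\left[zP[f]\right]d\Sigma\\
	&=\int_\Sigma P[f]\left(P+\frac{2}{z^2}\right)[f]\,d\Sigma-\oint_{\partial\Sigma}P[f]\,\partial_nf\,ds\,.
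\end{align*}
On $\partial\Sigma$ we have $f=0$ and $\nabla f=(\partial_nf)\,n$, so \eqref{P} gives $L[f]-P[f]=2\,\partial_nz\,\partial_nf/z$ there. Substituting in \eqref{sv1}, we obtain \eqref{sv2}. {\bf q.e.d.}

\begin{remark} The flux formula used in \cite{PP4} is equivalent to \eqref{key} multiplied by $h$ and integrated over a subdomain. The extra factor is the reason why that argument divides by $H+c_o$ and cancels $\nu_3=-zh$. The proof above does neither. It applies unchanged when both functions vanish identically, as they do on a vertical circular cylinder with $H=-c_o$.
\end{remark}

\begin{remark} Equations \eqref{Pzu} and \eqref{zF} hold on all of $\Sigma$. Hence, for $f=zu$ with $u\in\mathcal{C}_o^\infty(\Sigma)$, the last step of the proof can be carried out with $\phi=u$ and without the half-space hypothesis. Using \eqref{product} for the boundary term, it gives
$$\delta^2_{zu\nu}\mathcal{H}[\Sigma]=\frac{1}{2}\int_\Sigma\mathcal{L}[u]\left(z^2\mathcal{L}[u]-2u\right)d\Sigma+\oint_{\partial\Sigma}z\,\partial_nz\left(\partial_nu\right)^2ds\,.$$
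This form of \eqref{sv2} applies to closed solutions of \eqref{RME}, which always meet $\{z=0\}$ (\cite{LPP}).
\end{remark}

\section{Application to the Euler-Helfrich Functional}

The stability results of \cite{PP4} for membranes with elastic boundary concern the energy
$$E[\Sigma]:=\int_\Sigma\left(ah^2+bK\right)d\Sigma+\oint_{\partial\Sigma}\left(\alpha\kappa^2+\beta\right)ds\,,$$
where $a,\alpha,\beta>0$, $b\in{\bf R}$, and $\kappa$ is the curvature of the boundary. If $T$ is the unit tangent of the boundary, we write $dT/ds=\kappa_gn+\kappa_n\nu$. With this sign convention, taken from \cite{PP2}, the Gauss-Bonnet Theorem reads $\int_\Sigma K\,d\Sigma=2\pi\chi(\Sigma)+\oint_{\partial\Sigma}\kappa_g\,ds$.

\begin{cor}[\cite{PP4}, Theorem 4.1] Suppose that $X:\Sigma\longrightarrow{\bf R}^3$ is critical for $E$, satisfies \eqref{RME}, and lies in $\{z>0\}$ or in $\{z<0\}$. Then every $f\in\mathcal{C}_o^\infty(\Sigma)$ satisfies
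$$\delta^2_{f\nu}E[\Sigma]=\frac{a}{2}\int_\Sigma P[f]\left(P+\frac{2}{z^2}\right)[f]\,d\Sigma+\oint_{\partial\Sigma}\left(a\frac{\partial_nz}{z}-b\kappa_g\right)\left(\partial_nf\right)^2ds\,.$$
\end{cor}
{\it Proof.\:} A variation that fixes the boundary pointwise preserves $ds$, $T$, $dT/ds$ and the boundary energy. By \eqref{classical}, it turns the pair $n$, $\nu$ according to $\delta\nu=-(\partial_n\phi)\,n$ and $\delta n=(\partial_n\phi)\,\nu$. Hence $\delta\kappa_g=\kappa_n\partial_n\phi$ and $\delta\kappa_n=-\kappa_g\partial_n\phi$. From \eqref{first} and the Gauss-Bonnet Theorem,
$$\delta E[\Sigma]=a\int_\Sigma\mathcal{L}[h]\,\phi\,d\Sigma+\oint_{\partial\Sigma}\left(ah+b\kappa_n\right)\partial_n\phi\,ds\,.$$
At a critical immersion, $\mathcal{L}[h]=0$ on $\Sigma$ and $ah+b\kappa_n=0$ on $\partial\Sigma$. Differentiating once more therefore gives $a$ times the right hand side of \eqref{sv1}, plus $-b\oint_{\partial\Sigma}\kappa_g(\partial_nf)^2ds$. The proof that the right hand sides of \eqref{sv1} and \eqref{sv2} agree made no use of the boundary condition $h=0$, so the formula follows. {\bf q.e.d.}

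\begin{thebibliography}{99}

\bibitem{B} R. L. Bryant, A duality theorem for Willmore surfaces, \emph{J. Differential Geom.} \textbf{20} (1984), 23--53.

\bibitem{GTT} A. Gruber, M. Toda and H. Tran, On the variation of curvature functionals in a space form with application to a generalized Willmore energy, \emph{Ann. Global Anal. Geom.} \textbf{56} (2019), 147--165.

\bibitem{H} W. Helfrich, Elastic properties of lipid bilayers: theory and possible experiments, \emph{Z. Naturforsch. C} \textbf{28} (1973), 693--703.

\bibitem{LPP} R. L\'opez, B. Palmer and \'A. P\'ampano, Axially symmetric Helfrich spheres, arXiv:2501.15668.

\bibitem{OH} Z.-C. Ou-Yang and W. Helfrich, Bending energy of vesicle membranes: general expressions for the first, second, and third variation of the shape energy and applications to spheres and cylinders, \emph{Phys. Rev. A} \textbf{39} (1989), 5280--5288.

\bibitem{PP2} B. Palmer and \'A. P\'ampano, The Euler-Helfrich functional, \emph{Calc. Var. Partial Differential Equations} \textbf{61} (2022), arXiv:2107.12500.

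\bibitem{PP3} B. Palmer and \'A. P\'ampano, Symmetry breaking bifurcation of membranes with boundary, arXiv:2206.10971.

\bibitem{PP4} B. Palmer and \'A. P\'ampano, Stability of membranes, \emph{J. Geom. Anal.} \textbf{34} (2024), arXiv:2401.05285.

\bibitem{PP5} B. Palmer and \'A. P\'ampano, Hyperbolic geometry and the Helfrich functional, arXiv:2502.12434.

\bibitem{W} J. L. Weiner, On a problem of Chen, Willmore, et al., \emph{Indiana Univ. Math. J.} \textbf{27} (1978), 19--35.

\end{thebibliography}

\end{document}
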